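\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Nonlocal gradients with varying horizon: sharp conditions]{Sharp conditions on the kernel for $\Gamma$-limits of nonlocal gradients with varying horizon}
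\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the radial kernels for which integral functionals of nonlocal gradients are equi-coercive in $L^p$ as the horizon tends to zero. For an arbitrary kernel, this happens exactly when the symbol has no zero away from the origin and a Poincar\'e inequality holds at one horizon. For monotone kernels and $1<p<\infty$, it happens exactly when the mass of the kernel on small balls is at least proportional to the radius; for $p=1$ the sharp condition is of Dini type. Without monotonicity the answer depends on $p$, and every interval $[p_0,p_0']$ with $1<p_0\leq 2$ occurs as the range of equi-coercivity. For diverging horizon, we prove $\Gamma$-convergence and equi-coercivity assuming only that the rescaled kernels have a limit that defines a gradient. These results remove the smoothness and growth hypotheses from two theorems of Cueto, Kreisbeck and Sch\"onberger.
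\end{abstract}

\maketitle

\section{Introduction}

A nonlocal model is consistent with a local one if its minimizers approach the local minimizers as the range of interaction shrinks. For energies built on nonlocal gradients, the delicate part of such a statement is compactness, since these gradients may fail to detect oscillations at or below the scale of the horizon. The purpose of this paper is to find out for which kernels compactness holds.

Let $\rho\geq 0$ be a radial function on $\Rn$ that vanishes outside the unit ball and has integral $n$. Its nonlocal gradient is
\begin{equation}\label{eq:D}
D_\rho u(x)=\int_{\Rn}\frac{u(x)-u(x-z)}{|z|}\otimes\frac{z}{|z|}\,\rho(z)\,dz=\nabla(Q_\rho*u)(x),\qquad Q_\rho(x)=\int_{|x|}^\infty\frac{\bar\rho(t)}{t}\,dt,
\end{equation}
where $\rho=\bar\rho(|\cdot|)$. These operators are finite-horizon relatives of the Riesz fractional gradient \cite{ShS}, and they underlie nonlocal hyperelasticity \cite{BCM,BMS}. For a bounded Lipschitz domain $\Omega$ and the scaled kernels $\rho_\delta=c_\delta\rho(\cdot/\delta)$, we study
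\[
\Fcal_\delta(u)=\int_{\Omega+B_\delta}f(x,D_{\rho_\delta}u)\,dx,\qquad u=0\text{ in }\Omega^c,
\]
where $f$ has $p$-growth and is $p$-coercive.

Following the localization results of Mengesha \& Spector \cite{MS}, Cueto, Kreisbeck \& Sch\"onberger \cite[Theorems~3.7 and~4.10]{CKS} proved $\Gamma$-convergence and equi-coercivity of $(\Fcal_\delta)_\delta$ as $\delta\to0$, and also as $\delta\to\infty$ if the scaled kernels converge pointwise. They take $1<p<\infty$, quasiconvex integrands, and the following hypotheses from \cite{BMS}, in which $f_\rho(r)=r^{n-2}\bar\rho(r)$:
\begin{itemize}
\item[(H0)] $\rho$ is bounded away from zero near the origin;
\item[(H1)] $f_\rho$ is decreasing, and $r^\nu f_\rho(r)$ is decreasing near $0$ for some $\nu>0$;
\item[(H2)] $f_\rho$ is smooth on $(0,\infty)$, and $|f_\rho^{(k)}(r)|\leq C_kr^{-k}f_\rho(r)$ near $0$ for all $k$;
\item[(H3)] $r^{n+\sigma_1-1}\bar\rho(r)$ is almost decreasing near $0$ for some $\sigma_1\in(0,1)$;
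\item[(H4)] $r^{n+\sigma_2-1}\bar\rho(r)$ is almost increasing near $0$ for some $\sigma_2\in[\sigma_1,1)$.
\end{itemize}
We start without any of these. Our conditions are expressed through $\widehat Q_\rho$ and the mass function
\[
M(r)=\frac1n\int_{B_r}\rho\,dx .
\]

\textbf{(i) Vanishing horizon.} Take $c_\delta=\delta^{-n}$ and $1<p<\infty$. For every kernel, the $\Gamma$-limit is the relaxed local functional (Theorem~\ref{th:zero}). Equi-coercivity is characterized in Theorem~\ref{th:char}: it holds if and only if
\begin{equation}\label{eq:introchar}
\widehat Q_\rho>0\quad\text{and}\quad\frac{1}{(1+|\xi|^2)^{1/2}\,\widehat Q_\rho(\xi)}\ \text{ is an $L^p$-multiplier}.
\end{equation}
The multiplier condition can be exchanged for a Poincar\'e inequality at the single horizon $\delta=1$, and in that form the result includes $p=1$.

The main work lies in evaluating this criterion for rough kernels. Suppose only that $f_\rho$ is decreasing; for $n=1$ we also need a weak form of the second half of (H1). Theorem~\ref{th:explicit} shows that equi-coercivity is then equivalent to
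\begin{equation}\label{eq:introexplicit}
\liminf_{r\to0}\frac{M(r)}{r}>0\quad\text{if }1<p<\infty,\qquad\qquad\int_0^1\frac{dr}{M(r)}<\infty\quad\text{if }p=1 .
\end{equation}

For $p=2$, condition \eqref{eq:introchar} is the lower bound $\widehat Q_\rho(\xi)\geq c/(1+|\xi|)$. In view of \eqref{eq:introexplicit}, one might expect this bound to decide the question for all kernels and all $p\in(1,\infty)$. It does not. In every dimension and for every $p_0\in(1,2]$, Theorem~\ref{th:counter} gives a kernel that satisfies all the hypotheses above except (H1), and whose range of equi-coercivity in $(1,\infty)$ is exactly $[p_0,p_0']$.\medskip

\textbf{(ii) Diverging horizon.} Here our only assumption is that $M$ varies regularly at $0$ with index $1-s$ for some $s\in(0,1]$. This is necessary for the scaled kernels to have a limit that defines a gradient, even in the sense of measures (Remark~\ref{rem:rv}). Theorem~\ref{th:infty} shows that it already implies equi-coercivity and $\Gamma$-convergence to a functional of the Riesz gradient $D^s$. Thus (H1)--(H4) can all be omitted. In the endpoint case $s=1$, the limit of diverging horizon is a local model.\medskip

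Let us compare with earlier work. Du \& Tian \cite{DT} identified zeros of the symbol as a source of instability, and proved uniform coercivity for kernels of fractional type in a periodic $L^2$-setting. For a fixed horizon, Bellido, Mora-Corral \& Sch\"onberger \cite{BMS} obtained the Poincar\'e inequality for monotone kernels with $\liminf_{x\to0}|x|^{n-1}\rho(x)>0$, using smoothness when $p\neq2$. They also showed that this threshold is essentially optimal for $p=2$. It is observed in \cite[Remark~3.5]{CKS} that, as $\delta\to0$, (H3) and (H4) can be replaced by a fractional lower bound on $\rho$, and that (H2) is not needed for $p=2$. Compactness for half-space gradients with $p=2$ is proved in \cite{HMT}. To our knowledge, the later work on varying horizons \cite{BG,CS,EMS,Gar} and on the underlying spaces \cite{HKM} does not go beyond the framework of \cite{BMS} in this respect.

The $L^p$-estimates in \cite{BMS,CKS} come from the Mihlin--H\"ormander theorem, which needs derivative bounds that are not available here. Instead, we bound the dyadic pieces of the radial profile of $\widehat Q_\rho$ in a weighted Wiener algebra on the line and invert them there. The two tools involved are variants of known results, and we prove them in the form we need. The inversion uses Brandenburg's squaring trick \cite{Bra} in the quantitative manner of Gr\"ochenig \& Klotz \cite{GK}. The summation over scales follows the idea of the theorems of Carbery \cite{Car} and Seeger \cite{See}; see \cite{HNS} for one-dimensional weighted conditions on radial multipliers. The identification of the $\Gamma$-limits follows \cite{CKS} and the relaxation argument of \cite{KS}.

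Section~\ref{sec:prelim} contains these tools and the resulting high-frequency estimate. Sections~\ref{sec:zero} and~\ref{sec:infty} treat the limits $\delta\to0$ and $\delta\to\infty$, and each ends with its $\Gamma$-convergence theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\Omega\subset\Rn$ is a bounded Lipschitz domain, $B_r$ is the ball of radius $r$ about $0$, $\Omega_r=\Omega+B_r$ and $\omega_n=|B_1|$. We set $\alpha=(n-1)/2$, $\jap{\xi}=(1+|\xi|^2)^{1/2}$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p(\Rn)}$. The Fourier transform is $\widehat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$, with inverse $u^\vee$, and $\Mcal_p$ is the space of $L^p$-multipliers. Monotonicity is not meant strictly, and $\approx$ denotes equality up to positive constant factors from both sides.

We fix smooth functions $\theta,\zeta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,\frac12]$, $\theta=0$ on $[1,\infty)$, $\zeta=1$ on $[\frac12,2]$ and $\operatorname{supp}\zeta\subset(\frac14,4)$. The approximate identity $\eta_r$ is defined by $\widehat\eta_r(\xi)=\theta(r|\xi|)$.

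\subsection{Nonlocal gradients and their symbols}
A \emph{kernel} is a measurable radial function $\rho\geq0$ that vanishes outside $B_1$ and has integral $n$. Then $dM=\omega_nt^{n-1}\bar\rho(t)\,dt$ is a probability measure. Let $\Acal_t$ denote averaging over balls of radius $t$, with $\Acal_0$ the identity. Polar coordinates and the divergence theorem give
\begin{equation}\label{eq:average}
D_\rho\varphi=\int_0^\infty\Acal_t\nabla\varphi\,dM(t)=Q_\rho*\nabla\varphi\qquad\text{for }\varphi\in C_c^\infty(\Rn),
\end{equation}
and $Q_\rho$ is a probability density supported in $\overline{B_1}$. For $u\in L^p(\Rn)$, $1\leq p<\infty$, we understand $D_\rho u=\nabla(Q_\rho*u)$ as a distribution. As in \cite{CKS}, $H_0^{\rho,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the norm $\norm u_p+\norm{D_\rho u}_p$.

Let $\Phi(\tau)$ and $J(\tau)$ be the mean values of $\cos(2\pi\tau x_1)$ over $B_1$ and $\partial B_1$, respectively. By \eqref{eq:average} and the divergence theorem,
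\begin{equation}\label{eq:q}
\widehat Q_\rho(\xi)=q(|\xi|),\qquad q(\tau)=\int_0^\infty\Phi(t\tau)\,dM(t),\qquad J'(\tau)=-\frac{4\pi^2}{n}\tau\,\Phi(\tau).
\end{equation}
We use the classical representation (see \cite[Section~1.2]{Sog}; it is trivial for $n=1$)
\begin{equation}\label{eq:bessel}
J(\tau)=\sum_\pm a_\pm(\tau)e^{\pm2\pi i\tau},\qquad|a_\pm^{(k)}(\tau)|\leq C_k(1+\tau)^{-\alpha-k}\quad\text{for }\tau\geq0 .
\end{equation}
By \eqref{eq:q}, $\Phi$ has such a representation with $\alpha+1$ in place of $\alpha$.

For $s\in(0,1)$, let $D^s$ be the operator \eqref{eq:D} for $\frac{1-s}{\omega_n}|x|^{1-n-s}$, and let $D^1=\nabla$. As in \eqref{eq:average}, $D^s\varphi=\int\Acal_t\nabla\varphi\,d\mu_s(t)$, where $d\mu_s=(1-s)t^{-s}dt$ for $s<1$ and $\mu_1$ is the Dirac mass at $0$. For $1<p<\infty$, the space $H^{s,p}(\Rn)$ consists of all $u\in L^p$ with $D^su\in L^p$, and $H_0^{s,p}(\Omega)$ of those that vanish a.e.\ in $\Omega^c$. We need three known facts, which are classical or trivial for $s=1$:
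\begin{itemize}
\item[(F1)] $C_c^\infty(\Omega)$ is dense in $H_0^{s,p}(\Omega)$ \cite[Theorem~3.9]{BMS};
\item[(F2)] $\norm{D^s(\phi z)-\phi D^sz}_p\leq C_\phi\norm z_p$ for $\phi\in C_c^\infty(\Rn)$ and $z\in H^{s,p}(\Rn)$ \cite[Lemma~3.8]{BMS};
\item[(F3)] for $w\in W^{1,p}(\Rn)$ there is $z\in H^{s,p}(\Rn)$ with $D^sz=\nabla w$ and $\norm z_p\leq C\norm w_p^s\norm{\nabla w}_p^{1-s}$ \cite[Proposition~3.1]{KS}.
\end{itemize}

\subsection{Radial Fourier multipliers}
For $\beta\geq0$, let $A_\beta$ be the Banach algebra of functions $h$ on $\R$ with
\[
\norm h_{A_\beta}=\int_\R|\widehat h(t)|(1+|t|)^\beta\,dt<\infty .
\]
Multiplication by $e^{\pm2\pi it\tau}$ increases this norm by at most the factor $(1+|t|)^\beta$. Hence, for fixed $\psi\in C_c^\infty(0,\infty)$ and $\beta\geq\alpha$, \eqref{eq:bessel} and the Taylor expansion of $J$ give
\begin{equation}\label{eq:blocks}
\norm{\psi\,\Phi(t\,\cdot)}_{A_\beta}\leq C(1+t)^{\beta-\alpha-1},\qquad
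\norm{\psi\,(1-J(t\,\cdot))}_{A_\beta}\leq\begin{cases}Ct^2,&0\leq t\leq1,\\ Ct^{\beta-\alpha},&t\geq1.\end{cases}
\end{equation}

\begin{lemma}[Inversion with norm control]\label{le:inv}
Let $\beta>0$ and $K\geq2$. Suppose that $K^{-1}\leq g\leq K$ on $[\frac14,4]$ and $\norm{\zeta g}_{A_\beta}\leq K$. Then $\norm{\psi/g}_{A_\beta}\leq C(K,\beta)\norm\psi_{A_\beta}$ for all $\psi$ supported in $[\frac12,2]$.
\end{lemma}

\begin{proof}
Let $h\in A_\beta$ be supported in $[0,4]$. From $(1+|t+t'|)^\beta\leq2^\beta((1+|t|)^\beta+(1+|t'|)^\beta)$ we get $\norm{h^2}_{A_\beta}\leq C\norm h_{A_\beta}\norm h_{A_0}$. Moreover, $\norm h_{A_0}\leq8L\norm h_\infty+L^{-\beta}\norm h_{A_\beta}$ for all $L>0$. Optimizing in $L$ yields
\begin{equation}\label{eq:square}
\norm{h^2}_{A_\beta}\leq C\norm h_{A_\beta}^{2-\vartheta}\norm h_\infty^\vartheta,\qquad\vartheta=\beta/(1+\beta)\in(0,1).
\end{equation}
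Put $b=\zeta(1-g/K)$ and $\lambda=1-K^{-2}$. Then $0\leq b\leq\lambda$ and $\norm b_{A_\beta}\leq\norm\zeta_{A_\beta}+1$. By \eqref{eq:square}, the numbers $x_k=\lambda^{-2^k}\norm{b^{2^k}}_{A_\beta}$ satisfy $x_{k+1}\leq Cx_k^{2-\vartheta}$. Therefore
\[
\norm{b^{2^k}}_{A_\beta}\leq\lambda^{2^k}\exp\bigl(C(2-\vartheta)^k\bigr),
\]
which is at most $\frac12$ for some $k=k(K,\beta)$. It follows that $\sum_{l\geq1}\norm{b^l}_{A_\beta}\leq C(K,\beta)$. Since $\psi/g=K^{-1}\sum_{l\geq0}\psi b^l$, the proof is complete.
\end{proof}

\begin{lemma}[Summation over dyadic scales]\label{le:sum}
Let $\beta>0$ and $\beta\geq\alpha$. Let $h_0,\dots,h_N$ be supported in $[\frac12,2]$ with $\norm{h_j}_{A_\beta}\leq1$, and put $m_j(\xi)=\xi\,h_j(|\xi|)$. Then
\[
\norm{m_j^\vee}_1\leq C(n)\qquad\text{and}\qquad\Bigl\|\sum_{j=0}^Nm_j(2^{-j}\cdot)\Bigr\|_{\Mcal_p}\leq C(n,\beta,p)\quad\text{for }1<p<\infty .
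\]
\end{lemma}

\begin{proof}
For $t\in\R$, the inverse Fourier transform of $\zeta(|\xi|)e^{2\pi it|\xi|}$ is
\[
W_t(x)=n\omega_n\int_0^\infty e^{2\pi it\tau}J(|x|\tau)\zeta(\tau)\tau^{n-1}\,d\tau .
\]
Inserting \eqref{eq:bessel} and integrating by parts gives $|W_t(x)|\leq C_k(1+|x|)^{-\alpha}(1+||x|-|t||)^{-k}$ for every $k$. Let $V_t$ be the convolution of $W_t$ with a fixed Schwartz vector field whose Fourier transform equals $\xi$ on $B_4$. Since $n-1-\alpha=\alpha$, integration in polar coordinates shows that
\[
\norm{V_t}_1+\norm{\nabla V_t}_1\leq C(1+|t|)^\alpha,\qquad\norm{|x|V_t}_1\leq C(1+|t|)^{\alpha+1}.
\]
As $m_j^\vee=\int_\R\widehat h_j(t)V_t\,dt$, the first claim follows.

For $l\geq0$, let $k_{j,l}$ be the part of this integral over $2^l\leq1+|t|<2^{l+1}$. Then
\[
\norm{k_{j,l}}_1+\norm{\nabla k_{j,l}}_1\leq C,\qquad\norm{|x|k_{j,l}}_1\leq C2^l,\qquad|\widehat k_{j,l}(\xi)|\leq C2^{-l\beta}\zeta(|\xi|).
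\]
Hence $K_l=\sum_j2^{jn}k_{j,l}(2^j\cdot)$ satisfies $\norm{\widehat K_l}_\infty\leq C2^{-l\beta}$ and, for $y\neq0$,
\[
\int_{|x|>2|y|}|K_l(x-y)-K_l(x)|\,dx\leq C\sum_j\min\Bigl\{2^j|y|,\,1,\,\frac{2^l}{2^j|y|}\Bigr\}\leq C(l+1).
\]
By the Calder\'on--Zygmund theorem \cite[Section~I.5]{Ste}, convolution with $K_l$ has weak type $(1,1)$ with constant $C(l+1)$. Marcinkiewicz interpolation gives $\norm{\widehat K_l}_{\Mcal_p}\leq C_p(l+1)2^{-2l\beta/p'}$ for $1<p\leq2$, which is summable in $l$. The case $p>2$ follows by duality.
\end{proof}

\subsection{A high-frequency estimate}
When $M(r)>0$, we normalize at scale $r$ by setting
\[
M_r(t)=\frac{M(rt)}{M(r)},\qquad q_r(\tau)=\frac{q(\tau/r)}{M(r)}=\int_0^\infty\Phi(t\tau)\,dM_r(t).
\]

\begin{definition}[Classes of kernels]\label{def:classes}
Let $\rho$ be a kernel.

a) It is \emph{monotone} if $f_\rho$ is decreasing and, in case $n=1$, there are $C,\nu>0$ with
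\begin{equation}\label{eq:oned}
f_\rho(\lambda r)\leq C\lambda^{-\nu}f_\rho(r)\qquad\text{for all }r>0,\ \lambda\geq1 .
\end{equation}

b) It is \emph{regularly varying of order $s\in(0,1]$} if $M>0$ on $(0,\infty)$ and $M_r(t)\to t^{1-s}$ as $r\to0$ for every $t>0$.

c) It is \emph{tame} if $M>0$ on $(0,\infty)$ and there are $r_0>0$, $K\geq2$ and a positive $\beta\geq\alpha$ such that $K^{-1}\leq q_r\leq K$ on $[\frac14,4]$ and $\norm{\zeta q_r}_{A_\beta}\leq K$ for all $r\leq r_0$.
\end{definition}

Since $f_\rho$ vanishes on $(1,\infty)$, (H1) implies \eqref{eq:oned}. So every kernel with (H1) is monotone. Tameness is the technical property from which we derive compactness in both limits. To state the estimate, put
\[
\Lambda_1(r)=\int_0^r\frac{dt}{M(t)},\qquad\Lambda_p(r)=\sup_{0<t\leq r}\frac{t}{M(t)}\leq\Lambda_1(r)\quad\text{for }1<p<\infty .
\]

\begin{proposition}[High-frequency estimate]\label{prop:high}
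Let $\rho$ be tame and $1\leq p<\infty$. There is $C=C(n,p,K,\beta)$ such that
\[
\norm{u-\eta_r*u}_p\leq C\Lambda_p(r)\norm{D_\rho u}_p\qquad\text{for all }u\in C_c^\infty(\Rn)\text{ and }r\leq r_0 .
\]
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}r$ and $\chi(\tau)=\theta(\tau/2)-\theta(\tau)$, which is supported in $[\frac12,2]$. By Lemma~\ref{le:inv}, the functions $h_j(\tau)=\chi(\tau)/(\tau^2q_{r_j}(\tau))$ are uniformly bounded in $A_\beta$. With $m_j(\xi)=\xi h_j(|\xi|)$ and $\widehat{D_\rho u}=2\pi i\xi\,q(|\xi|)\widehat u$, we have
\[
(\widehat\eta_{r_{N+1}}-\widehat\eta_r)\widehat u=\sum_{j=0}^N\chi(r_j|\xi|)\,\widehat u=\frac1{2\pi i}\sum_{j=0}^N\frac{r_j}{M(r_j)}\,m_j(r_j\xi)\cdot\widehat{D_\rho u}.
\]
For $p>1$, apply the second part of Lemma~\ref{le:sum} to the functions $r_jM(r_j)^{-1}h_j$. For $p=1$, use the first part together with $\sum_jr_j/M(r_j)\leq2\Lambda_1(r)$. Then let $N\to\infty$.
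\end{proof}

We now show that the other two classes are tame. For monotone kernels, the reason is that $|\xi|^2\widehat Q_\rho(\xi)$ is the exponent of an isotropic L\'evy process. A different, probabilistic approach to multipliers built from L\'evy exponents is given in \cite{BB}.

\begin{lemma}[Monotone kernels]\label{le:monotone}
A monotone kernel is tame, and $q(\tau)\approx M(1/\tau)$ for all $\tau>0$.
\end{lemma}

\begin{proof}
There is a positive measure $\mu$ on $(0,1]$ with $f_\rho(t)=\mu((t,\infty))$ for a.e.\ $t$, and we use this representative of $f_\rho$. As $dM=\omega_ntf_\rho(t)\,dt$, Fubini's theorem and \eqref{eq:q} give
\begin{equation}\label{eq:levy}
M(r)=\frac{\omega_n}2\int\min\{t,r\}^2\,d\mu(t),\qquad q(\tau)=\frac{n\omega_n}{4\pi^2\tau^2}\int\bigl(1-J(t\tau)\bigr)\,d\mu(t).
\end{equation}
In particular, $0<M(r)\leq M(\lambda r)\leq\lambda^2M(r)$ for $\lambda\geq1$, and $q(\tau)\leq CM(1/\tau)$. By \eqref{eq:blocks},
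\begin{equation}\label{eq:monblock}
\norm{\zeta\,q(\cdot/r)}_{A_\beta}\leq C\int_{(0,r]}t^2\,d\mu+Cr^2\int_{(r,\infty)}(t/r)^{\beta-\alpha}\,d\mu .
\end{equation}
It remains to bound \eqref{eq:monblock} by $CM(r)$ and to show $q(\tau)\geq cM(1/\tau)$.\smallskip

\textit{Case $n\geq2$.} The first bound holds with $\beta=\alpha>0$. The second follows from $1-J(\tau)\geq c\min\{1,\tau^2\}$, which is true because $J''(0)<0$, $J<1$ on $(0,\infty)$ and $J\to0$ at infinity.\smallskip

\textit{Case $n=1$.} Take $\beta=\nu/2$. By \eqref{eq:oned}, the last term in \eqref{eq:monblock} is at most
\[
Cr^2\sum_{k\geq0}2^{k\beta}f_\rho(2^kr)\leq Cr^2f_\rho(r)\leq CM(r).
\]
Also by \eqref{eq:oned}, there is $L\geq1$ with $f_\rho(r)\leq\frac12f_\rho(t)$ whenever $t\leq r/L$. Let $r=1/(2\tau)$. Since $1-\cos(2\pi t)\geq8t^2$ on $[0,\frac12]$,
\[
q(\tau)\geq c\int_{(0,r]}t^2\,d\mu=2c\int_0^rt\bigl(f_\rho(t)-f_\rho(r)\bigr)\,dt\geq c\int_0^{r/L}tf_\rho(t)\,dt\geq c'M(1/\tau).\qedhere
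\]
\end{proof}

\begin{lemma}[Regularly varying kernels]\label{le:rv}
Let $\rho$ be regularly varying of order $s\in(0,1]$.
\begin{itemize}
\item[$(i)$] For $\sigma\in(0,s)$, one has $M(\lambda r)\leq C_\sigma\lambda^{1-\sigma}M(r)$ for all $r>0$ and $\lambda\geq1$.
\item[$(ii)$] If $X$ is a Banach space and $F:[0,\infty)\to X$ is continuous with $\norm{F(t)}_X\leq C/(1+t)$, then $\int F\,dM_r\to\int F\,d\mu_s$ in $X$ as $r\to0$.
\item[$(iii)$] The kernel $\rho$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Part $(i)$.} This is Potter's bound. There is $r_1>0$ with $M(2r)\leq2^{1-\sigma}M(r)$ for $r\leq r_1$. Iterate this inequality, and use $M(r_1)\leq M\leq1$ on $[r_1,\infty)$.\smallskip

\textit{Part $(ii)$.} A dyadic decomposition and $(i)$ give
\begin{equation}\label{eq:tail}
\sup_{r>0}\int_T^\infty t^{-a}\,dM_r(t)\leq CT^{1-\sigma-a}\qquad\text{for }T\geq1,\ a>1-\sigma .
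\end{equation}
With $a=1$, the tails are uniformly small. On $[0,T]$, the function $F$ is uniformly continuous, and the distribution functions $M_r$ converge to that of $\mu_s$ at every $t>0$. The claim follows by approximating $F$ with step functions.\smallskip

\textit{Part $(iii)$.} Apply $(ii)$ with $X=C([\frac14,4])$ and $F(t)=\Phi(t\,\cdot)$. This shows $q_r(\tau)\to\kappa_s\tau^{s-1}$ uniformly on $[\frac14,4]$, where $\kappa_s=\int\Phi\,d\mu_s$. We have $\kappa_1=1$. For $s<1$, \eqref{eq:q} and an integration by parts give
\[
\kappa_s=\frac{n(1-s^2)}{4\pi^2}\int_0^\infty\frac{1-J(t)}{t^{2+s}}\,dt>0 .
\]
Finally, for $\beta=\alpha+s/2$, \eqref{eq:blocks} yields $\norm{\zeta q_r}_{A_\beta}\leq C\int(1+t)^{s/2-1}dM_r(t)$. This is bounded by \eqref{eq:tail} with $\sigma\in(s/2,s)$, since $M_r(1)=1$.
\end{proof}

\subsection{Scaled kernels and functionals}
For $\rho_\delta=c_\delta\rho(\cdot/\delta)$, we have $Q_{\rho_\delta}=c_\delta Q_\rho(\cdot/\delta)$ and
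\begin{equation}\label{eq:scaling}
D_{\rho_\delta}\bigl(u(\cdot/\delta)\bigr)=c_\delta\delta^{n-1}(D_\rho u)(\cdot/\delta).
\end{equation}
Let $f:\Rn\times\R^{m\times n}\to\R$ be a Carath\'eodory integrand with
\begin{equation}\label{eq:growth}
c|A|^p-a(x)\leq f(x,A)\leq a(x)+C|A|^p,\qquad c,C>0,\quad a\in L^1(\Rn).
\end{equation}
Its quasiconvex envelope in $A$ is denoted by $f^{\rm qc}$. On $L^p(\Rn;\R^m)$ we define
\[
\Fcal_\delta(u)=\int_{\Omega_\delta}f(x,D_{\rho_\delta}u)\,dx\quad\text{if }u\in H_0^{\rho_\delta,p}(\Omega;\R^m),\qquad\Fcal_\delta(u)=\infty\quad\text{otherwise}.
\]
We call $(\Fcal_\delta)_\delta$ \emph{equi-coercive as $\delta\to0$} if every sequence $(u_j)_j$ with $\sup_j\Fcal_{\delta_j}(u_j)<\infty$ for some $\delta_j\to0$ is relatively compact in $L^p$, and likewise for $\delta\to\infty$. The version with one compact set for all horizons is discussed in Remark~\ref{rem:uniform}.

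For $s\in(0,1]$ and $U\in\{\Omega,\Rn\}$, the candidate limit is
\[
\Fcal^{s,U}(u)=\int_\Omega f^{\rm qc}(x,D^su)\,dx+\int_{U\setminus\Omega}f(x,D^su)\,dx\quad\text{if }u\in H_0^{s,p}(\Omega;\R^m),
\]
and $\Fcal^{s,U}(u)=\infty$ otherwise. Identifying it needs no compactness, so we treat both limits at once.

\begin{proposition}[Identification of the limit]\label{prop:gamma}
Let $1<p<\infty$. Suppose that $\delta_j\to0$ and $U=\Omega$, or that $\delta_j\to\infty$ and $U=\Rn$. Write $D_j=D_{\rho_{\delta_j}}$. Assume that $D_j\varphi\to D^s\varphi$ in $L^p$ and $L^{p'}$ for all $\varphi\in C_c^\infty(\Rn)$, and that
\begin{equation}\label{eq:far}
\sup_j\int_{|z|\geq d}\frac{\rho_{\delta_j}(z)}{|z|}\,dz<\infty\qquad\text{for all }d>0 .
\end{equation}
Then $\Fcal_{\delta_j}$ $\Gamma$-converges to $\Fcal^{s,U}$ in $L^p(\Rn;\R^m)$.
\end{proposition}

\begin{proof}
We use the classical relaxation theorem \cite{AF}, \cite[Chapter~9]{Dac}: $f^{\rm qc}$ is a Carath\'eodory integrand with \eqref{eq:growth}, and on a bounded Lipschitz set $O$, the functional $\int_Of^{\rm qc}(x,\nabla v)\,dx$ is the weakly lower semicontinuous envelope of $\int_Of(x,\nabla v)\,dx$ in $W^{1,p}$. By the decomposition lemma \cite[Lemma~1.2]{FMP} and a cut-off, recovery sequences can be taken of the form $v+w_k$, with $w_k\rightharpoonup0$ in $W_0^{1,p}(O;\R^m)$ and $(|\nabla w_k|^p)_k$ equi-integrable.\smallskip

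\textit{Liminf-inequality.} Let $u_j\to u$ in $L^p$. We may assume that the energies are finite and converge to a finite limit. Since $D_ju_j$ vanishes outside $\Omega_{\delta_j}$, it is bounded in $L^p(\Rn)$. Passing to the limit in $\int\varphi D_ju_j=-\int u_j\otimes D_j\varphi$ shows that $u\in H_0^{s,p}(\Omega;\R^m)$ and $D_ju_j\rightharpoonup D^su$. These fields are classical gradients on a ball containing $\overline\Omega$, so
\[
\liminf_j\int_\Omega f(x,D_ju_j)\,dx\geq\int_\Omega f^{\rm qc}(x,D^su)\,dx .
\]
On $(\Omega_d)^c$, the operator $D_j$ acts on functions vanishing in $\Omega^c$ as convolution with $-\one_{\{|z|\geq d\}}z|z|^{-2}\rho_{\delta_j}(z)$. The analogous statement holds for $D^s$, with the zero kernel if $s=1$. By \eqref{eq:far}, for every $\varphi\in C_c^\infty(\Omega;\R^m)$,
\[
\norm{D_ju_j-D^su}_{L^p((\Omega_d)^c)}\leq C_d\norm{u_j-\varphi}_p+\norm{D_j\varphi-D^s\varphi}_p+C_d\norm{\varphi-u}_p .
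\]
Hence the left-hand side tends to zero for every $d>0$, and along a subsequence $D_ju_j\to D^su$ a.e.\ in $\Omega^c$. Since $f\geq-a$ and $\one_{\Omega_{\delta_j}}\to\one_U$ a.e., Fatou's lemma gives the lower bound outside $\Omega$.\smallskip

\textit{Limsup-inequality.} Let $\Fcal''$ be the upper $\Gamma$-limit, which is lower semicontinuous in $L^p$, and let $\Gcal(u)=\int_Uf(x,D^su)\,dx$. Constant sequences give $\Fcal''\leq\Gcal$ on $C_c^\infty(\Omega;\R^m)$. By (F1), this extends to $H_0^{s,p}(\Omega;\R^m)$.

Fix $u$ in this space, a Lipschitz set $O\Subset\Omega$, and $\phi\in C_c^\infty(\Omega)$ with $\phi=1$ on $O$. Write $D^su=\nabla v$ on $O$ and choose $w_k$ as above. By (F3), there are $z_k\to0$ in $L^p$ with $D^sz_k=\nabla w_k$. By (F2), the functions $u_k=u+\phi z_k\in H_0^{s,p}(\Omega;\R^m)$ satisfy $D^su_k-D^su-\nabla w_k\to0$ in $L^p$. By equi-integrability and Vitali's theorem, this error does not affect the limit of the integrals. Thus
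\[
\Fcal''(u)\leq\liminf_k\Gcal(u_k)=\int_Of^{\rm qc}(x,D^su)\,dx+\int_{U\setminus O}f(x,D^su)\,dx .
\]
It remains to let $O$ exhaust $\Omega$.
\end{proof}

\section{Localization as $\delta\to0$}\label{sec:zero}

In this section $c_\delta=\delta^{-n}$ and $\delta\in(0,1]$. We abbreviate $Q=Q_\rho$ and $Q_\delta=Q_{\rho_\delta}$. By \eqref{eq:growth}, equi-coercivity as $\delta\to0$ is equivalent to the following property of the kernel:
\begin{itemize}
\item[$(\mathrm C_p)$] If $\delta_j\to0$, $u_j\in H_0^{\rho_{\delta_j},p}(\Omega)$ and $\sup_j\norm{D_{\rho_{\delta_j}}u_j}_p<\infty$, then $(u_j)_j$ is relatively compact in $L^p(\Rn)$.
\end{itemize}

\subsection{Characterization of compactness}

\begin{theorem}[Compactness for arbitrary kernels]\label{th:char}
For every kernel $\rho$ and $1\leq p<\infty$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $(\mathrm C_p)$ holds;
\item[$(ii)$] there is $C>0$ with $\norm u_p\leq C(\norm{Q*u}_p+\norm{D_\rho u}_p)$ for all $u\in C_c^\infty(\Rn)$;
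\item[$(iii)$] $\widehat Q>0$, and there is $C>0$ with $\norm u_p\leq C\norm{D_\rho u}_p$ for all $u\in C_c^\infty(\Omega)$.
\end{itemize}
For $p>1$, they are also equivalent to
\begin{itemize}
\item[$(iv)$] $\widehat Q>0$ and $1/(\jap\cdot\widehat Q)\in\Mcal_p$.
\end{itemize}
If these conditions hold, there is $C>0$ such that for all $\delta\in(0,1]$ and $u\in H_0^{\rho_\delta,p}(\Omega)$,
\begin{equation}\label{eq:close}
\norm{u-Q_\delta*u}_p\leq C\delta\norm{D_{\rho_\delta}u}_p\qquad\text{and}\qquad\norm u_p\leq C\norm{D_{\rho_\delta}u}_p .
\end{equation}
If they fail, compactness fails along every sequence $\delta_j\to0$.
\end{theorem}

\begin{proof}
Fix $\phi\in C_c^\infty(\Omega)$ with $\norm\phi_p=1$, and put $\phi_y=\phi(\cdot-y)$. For $w\in C_c^\infty(\Rn)$, we have $\int\norm{\phi_yw}_p^p\,dy=\norm w_p^p$ and
\begin{equation}\label{eq:leibniz}
D_{\rho_\delta}(\phi_yw)(x)=\phi_y(x)D_{\rho_\delta}w(x)+\int w(x-z)\frac{\phi_y(x)-\phi_y(x-z)}{|z|}\frac z{|z|}\rho_\delta(z)\,dz .
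\end{equation}

\textit{Step 1: $(ii)$ implies \eqref{eq:close} and $(i)$.} Let $u\in C_c^\infty(\Rn)$ and $v=Q*u$. Applying $(ii)$ to $u-v$ gives
\[
\norm{u-Q*u}_p\leq C\bigl(\norm{v-Q*v}_p+\norm{\nabla v-Q*\nabla v}_p\bigr)\leq3C\norm{\nabla v}_p=3C\norm{D_\rho u}_p .
\]
The first estimate in \eqref{eq:close} follows by \eqref{eq:scaling} and density. For $u\in H_0^{\rho_\delta,p}(\Omega)$, the function $Q_\delta*u\in W^{1,p}(\Rn)$ is supported in $\overline{\Omega_1}$ and has gradient $D_{\rho_\delta}u$. The classical Poincar\'e inequality now gives the second estimate, and Rellich's theorem gives $(i)$.\smallskip

\textit{Step 2: $(i)$ implies $(ii)$.} Suppose that $(ii)$ fails. By scaling, for each $\delta\in(0,1]$ there is $w\in C_c^\infty(\Rn)$ with $\norm w_p=1$ and $\norm{Q_\delta*w}_p+\delta\norm{D_{\rho_\delta}w}_p\leq\delta$. Apply Minkowski's inequality in $L^p(dx\,dy)$ to \eqref{eq:leibniz} and to the analogous formula for $Q_\delta*(\phi_yw)$. Since $\norm{\phi-\phi(\cdot-z)}_p\leq|z|\norm{\nabla\phi}_p$, this gives
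\[
\int\Bigl(\norm{D_{\rho_\delta}(\phi_yw)}_p^p+\delta^{-p}\norm{Q_\delta*(\phi_yw)}_p^p\Bigr)dy\leq2(1+n\norm{\nabla\phi}_p)^p=:C_0 .
\]
For some $y$, the integrand is therefore strictly less than $2C_0\norm{\phi_yw}_p^p$. Translating and normalizing $\phi_yw$, we obtain $u_\delta\in C_c^\infty(\Omega)$ with
\[
\norm{u_\delta}_p=1,\qquad\norm{D_{\rho_\delta}u_\delta}_p\leq C,\qquad\norm{Q_\delta*u_\delta}_p\leq C\delta .
\]
If $u_{\delta_j}\to u$ in $L^p$ for some $\delta_j\to0$, then also $Q_{\delta_j}*u_{\delta_j}\to u$. This forces $u=0$, contradicting $\norm u_p=1$. The last assertion of the theorem follows as well.\smallskip

\textit{Step 3: $(ii)$ implies $(iii)$.} By Step~1, only the positivity of $\widehat Q$ is left. Let $g=g(x_1)$ be smooth and $T$-periodic, and put $u=\phi(\cdot/L)g$. Then $Q*u$ and $D_\rho u$ differ from $\phi(\cdot/L)\,Q*g$ and $\phi(\cdot/L)\,\nabla(Q*g)$ by functions of size $O(1/L)$ supported in a ball of radius $O(L)$. Dividing $(ii)$ by $L^{n/p}$ and letting $L\to\infty$ gives
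\begin{equation}\label{eq:periodic}
\norm g_{L^p(0,T)}\leq C\bigl(\norm{Q*g}_{L^p(0,T)}+\norm{(Q*g)'}_{L^p(0,T)}\bigr).
\end{equation}
The choice $g=\cos(2\pi\tau x_1)$ yields $1\leq C(1+2\pi\tau)|q(\tau)|$. As $q$ is continuous and $q(0)=1$, we conclude that
\begin{equation}\label{eq:symbol}
q(\tau)\geq c/(1+\tau)\qquad\text{for all }\tau\geq0 .
\end{equation}

\textit{Step 4: $(iii)$ implies $(ii)$.} Let $X=L^p(\Rn;\Rn)$, and define $k\in L^1(\Rn;X)$ by
\[
k(z)=\bigl(\phi-\phi(\cdot-z)\bigr)\,z|z|^{-2}\rho(z).
\]
For $\delta=1$, the last term in \eqref{eq:leibniz} is the function $(k*w)(x)\in X$ evaluated at $x-y$. We apply the Poincar\'e inequality on $\Omega+y$ to $\phi_yw$ and take the $L^p$-norm in $y$. This gives
\begin{align*}
\norm w_p&\leq C\norm{D_\rho w}_p+C\norm{k*w}_{L^p(\Rn;X)}\\
&\leq C\norm{D_\rho w}_p+C\norm{k-k*\eta_r}_{L^1(\Rn;X)}\norm w_p+C\norm k_{L^1(\Rn;X)}\norm{\eta_r*w}_p .
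\end{align*}
For small $r$, the middle term can be absorbed on the left. Since $\widehat Q$ is smooth and positive, $\widehat\eta_r/\widehat Q\in C_c^\infty(\Rn)$, and so
\begin{equation}\label{eq:low}
\norm{\eta_r*w}_p\leq C_r\norm{Q*w}_p .
\end{equation}
This proves $(ii)$.\smallskip

\textit{Step 5: $(ii)$ is equivalent to $(iv)$.} For $1<p<\infty$, the right-hand side of $(ii)$ is comparable to $\norm{(\jap\cdot\widehat Q\widehat u)^\vee}_p$. Hence $(iv)$ implies $(ii)$. Conversely, $(ii)$ gives $\widehat Q>0$ and extends to complex Schwartz functions. We may thus apply it to $\widehat u=\widehat g/(\jap\cdot\widehat Q)$ with $\widehat g\in C_c^\infty(\Rn)$, and such $g$ are dense in $L^p$.
\end{proof}

In particular, $(\mathrm C_p)$ does not depend on $\Omega$, and $(\mathrm C_2)$ is equivalent to \eqref{eq:symbol}. By duality and interpolation, the set of $p\in(1,\infty)$ with $(\mathrm C_p)$ is either empty or an interval invariant under $p\mapsto p'$.

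\subsection{Explicit criteria}

\begin{theorem}[Sharp conditions on the kernel]\label{th:explicit}
\leavevmode
\begin{itemize}
\item[$(i)$] Let $\rho$ be monotone and $1<p<\infty$. Then $(\mathrm C_p)$ holds if and only if $\liminf_{r\to0}M(r)/r>0$.
\item[$(ii)$] Let $\rho$ be monotone. Then $(\mathrm C_1)$ holds if and only if $\int_0^1M(r)^{-1}dr<\infty$.
\item[$(iii)$] Let $\rho$ be regularly varying of order $s\in(0,1]$ and $1\leq p<\infty$. Then $(\mathrm C_p)$ holds if and only if $\widehat Q>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Sufficiency.} By Lemmas~\ref{le:monotone} and~\ref{le:rv}, in all three cases $\rho$ is tame, $\widehat Q>0$ and $\Lambda_p(r_0)<\infty$. Proposition~\ref{prop:high} and \eqref{eq:low} give
\[
\norm u_p\leq\norm{u-\eta_{r_0}*u}_p+\norm{\eta_{r_0}*u}_p\leq C\norm{D_\rho u}_p+C\norm{Q*u}_p ,
\]
and Theorem~\ref{th:char} applies.\smallskip

\textit{Necessity.} In $(iii)$, this is part of Theorem~\ref{th:char}. In $(i)$, it follows from \eqref{eq:symbol} and $q(\tau)\leq CM(1/\tau)$. For $(ii)$ we use a classical argument on sine series, cf.~\cite[Section~I.4]{Kat}. Let
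\[
g_N(x_1)=\sum_{k=1}^N\Bigl(1-\frac k{N+1}\Bigr)\frac{\sin(2\pi kx_1)}{\pi k\,q(k)} .
\]
Then $Q*g_N$ vanishes at $0$, and $1+(Q*g_N)'$ is the Fej\'er kernel. By \eqref{eq:periodic}, $(g_N)_N$ is bounded in $L^1(0,1)$. Since $\int_0^1(\frac12-t)\sin(2\pi kt)\,dt=1/(2\pi k)$, testing with $\frac12-x_1$ and letting $N\to\infty$ yields $\sum_k1/(k^2q(k))<\infty$. Hence $\sum_k1/(k^2M(1/k))<\infty$, which is equivalent to $\int_0^1M(r)^{-1}dr<\infty$.
\end{proof}

\begin{example}\label{ex:kernels}
We omit normalizing constants.

a) The sharply truncated fractional kernel $\one_{B_1}|x|^{1-n-s}$, $s\in(0,1)$, violates (H2). It satisfies $(\mathrm C_p)$ for all $p\in[1,\infty)$. The case $p=2$ is noted in \cite[Remark~3.5]{CKS}.

b) For $\kappa\geq-1$, the kernel $\one_{B_1}|x|^{1-n}\log^\kappa(e/|x|)$ is monotone, with $M(r)\approx r\log^\kappa(e/r)$ on $(0,1)$. It has no fractional lower bound. For $1<p<\infty$, it satisfies $(\mathrm C_p)$ exactly when $\kappa\geq0$. It satisfies $(\mathrm C_1)$ exactly when $\kappa>1$.
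\end{example}

\begin{remark}\label{rem:uniform}
a) Let $\rho$ be monotone with $M(r)/r\to\infty$ as $r\to0$, as is the case under (H0)--(H4), and let $1<p<\infty$. Then even $\bigcup_{\delta\leq1}\{\Fcal_\delta\leq t\}$ is relatively compact in $L^p$ for each $t$, as in \cite{CKS}. By $(\mathrm C_p)$, it suffices to consider $\delta\geq\bar\delta>0$. For such $\delta$, Proposition~\ref{prop:high} and \eqref{eq:scaling} give
\[
\norm{u-\eta_r*u}_p\leq C\Lambda_p(r/\bar\delta)\norm{D_{\rho_\delta}u}_p\qquad\text{for }r\leq\bar\delta r_0 ,
\]
and $\Lambda_p(r/\bar\delta)\to0$ as $r\to0$. Now use \eqref{eq:close} and the fact that convolution with an integrable function is compact from $L^p(\Omega)$ to $L^p(\Rn)$.

b) Condition \eqref{eq:oned} cannot be omitted when $n=1$. Start from the measure with atoms of mass $2^j$ at $2^{-j}$, $j\geq0$. For each $k\geq1$, move the atoms with $4^k<j\leq4^k+k$ to the point $2^{-4^k}$, and call the result $\mu$. Up to normalization, $f_\rho(r)=\mu((r,\infty))$ defines a kernel with $M(r)\geq cr$ near $0$. At $\tau=2^{4^k}$, the atoms in $[1/\tau,1]$ do not contribute to $q(\tau)$ in \eqref{eq:levy}. Thus $q(\tau)\leq C2^{-k}/\tau$, and \eqref{eq:symbol} fails.
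\end{remark}

\subsection{Dependence on the exponent}
The next result shows that no criterion independent of $p$ can cover all kernels. This is so even for smooth kernels with a fractional singularity.

\begin{theorem}[Prescribed range of exponents]\label{th:counter}
Let $n\geq1$, $s\in(0,1)$ and $p_0\in(1,2]$. There is a kernel $\rho$ with support $\overline{B_1}$ that satisfies \textup{(H0)} and \textup{(H2)--(H4)} with $\sigma_1=\sigma_2=s$, and for which
\[
\{p\in(1,\infty):(\mathrm C_p)\text{ holds}\}=[p_0,p_0'] .
\]
\end{theorem}

\begin{proof}
We construct $Q$ and put $\rho=-x\cdot\nabla Q$. The leading part of $\widehat Q$ will vanish on a sequence of annuli, where a term of lower order can then be prescribed.

Let $h(\tau)=\exp(-1/((\tau-1)(2-\tau)))$ on $(1,2)$ and $h=0$ elsewhere. Choose $\zeta$ so that $1-\zeta$ equals $\exp(-1/\operatorname{dist}(\cdot,[\frac12,2]))$ near $[\frac12,2]$ and is positive outside this interval. Both $\psi=h$ and $\psi=1-\zeta$ then satisfy
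\begin{equation}\label{eq:flat}
|\psi^{(k)}|\leq C_{k,\kappa}\psi^{1-\kappa}\leq C_{k,\kappa}\,t^{-\kappa}(\psi+t)\qquad\text{for all }k\geq0,\ \kappa\in(0,1),\ t>0 .
\end{equation}
A smooth function $F>0$ on $\{|\xi|\geq1\}$ will be called \emph{moderate} if $|\partial^\gamma F|\leq C_{\gamma,\kappa}|\xi|^{\kappa-|\gamma|}F$ for all multi-indices $\gamma$ and all $\kappa>0$. Products and reciprocals of moderate functions are moderate. A smooth function on $\{|\xi|\geq1\}$ is \emph{negligible} if it decays rapidly together with all its derivatives.\smallskip

\textit{Step 1: The leading part.} Let $P=c_n\jap x^{-n-1}$ be the Poisson kernel, so that $\widehat P=e^{-2\pi|\xi|}$. For $R\geq4$ and $\lambda>16$, define
\[
G(\tau)=\sum_{k\in\mathbb Z}\lambda^{k(s-1)}e^{-2\pi\lambda^{-k}\tau},\qquad\widehat E(\xi)=\zeta(|\xi|/R)\,G(|\xi|).
\]
The function $G$ is smooth and positive on $(0,\infty)$, with $G(\lambda\tau)=\lambda^{s-1}G(\tau)$. As $\lambda\to\infty$, it tends to $e^{-2\pi\tau}$ in $C^\infty_{\rm loc}(0,\infty)$. Choosing first $R$ and then $\lambda$ large, we can therefore make $E$ as small as we wish in any Schwartz seminorm. Since $\nabla E(0)=0$ and $-x\cdot\nabla P=c|x|^2\jap x^{-n-3}$, we may fix $R$ and $\lambda$ such that
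\[
|x\cdot\nabla E|\leq-\tfrac12\,x\cdot\nabla P\qquad\text{and}\qquad|E|\leq\tfrac12P .
\]
Set $S(x)=\sum_{k\geq0}\lambda^{k(n+s-1)}(P-E)(\lambda^kx)$. This series converges in $L^1$. For $0<|x|\leq1$, the term with $\lambda^k|x|\in[1,\lambda)$ gives the lower bounds in
\begin{equation}\label{eq:S}
S\geq c|x|^{1-n-s},\qquad-x\cdot\nabla S\geq c|x|^{1-n-s},\qquad|\partial^\gamma S|\leq C_\gamma|x|^{1-n-s-|\gamma|}.
\end{equation}
The upper bound follows by summing $|\partial^\gamma(P-E)|\leq C_\gamma\jap x^{-n-1-|\gamma|}$, which also gives $|\partial^\gamma S|\leq C_\gamma|x|^{-n-1-|\gamma|}$ for $|x|\geq1$. With $R_k=R\lambda^k$, put
\[
H(\xi)=G(|\xi|)\Bigl(1-\sum_{k\geq0}\zeta(|\xi|/R_k)\Bigr).
\]
The cut-offs have disjoint supports. So $H\geq0$, and $H=0$ on the annuli $R_k\leq|\xi|\leq2R_k$. Moreover, $H-\widehat S=\sum_{k<0}\lambda^{k(s-1)}e^{-2\pi\lambda^{-k}|\xi|}$ is negligible.\smallskip

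\textit{Step 2: A multiplier with the prescribed range.} For $g_L(\xi)=h(|\xi|)\sin(L|\xi|^2)$ and $L\geq1$, we have the classical estimate
\begin{equation}\label{eq:chirp}
\norm{g_L}_{\Mcal_p}\approx L^{n|1/p-1/2|}.
\end{equation}
We recall the proof, for which we may assume $p\leq2$. The Cauchy--Schwarz inequality gives $\norm{g_L^\vee}_1\leq CL^{n/2}\norm{(1+|x|/L)^ng_L^\vee}_2\leq CL^{n/2}$, and the upper bound follows by interpolation. The dispersive estimate for the Schr\"odinger group gives $\norm{g_L^\vee}_\infty\leq CL^{-n/2}$. The lower bound then follows from $c\leq\norm{g_L^\vee}_2^2\leq\norm{g_L^\vee}_p^p\norm{g_L^\vee}_\infty^{2-p}$ and $\norm{g_L^\vee}_p\leq C\norm{g_L}_{\Mcal_p}$.

Now define
\[
b(\xi)=\sum_{l\geq1}l^{-2}\,2^{-ln(1/p_0-1/2)}\,b_l(\xi/R_{2^l}),\qquad b_l(\xi)=2h(|\xi|)+g_{2^l}(\xi).
\]
By \eqref{eq:chirp}, the series converges absolutely in $\Mcal_p$ for $p\in[p_0,p_0']$. For all other $p$, its terms are unbounded in $\Mcal_p$. The $l$-th term equals $\zeta(|\xi|/R_{2^l})\,b$, and these cut-offs are bounded in $\Mcal_p$. Hence
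\begin{equation}\label{eq:b}
b\in\Mcal_p\quad\text{if and only if}\quad p\in[p_0,p_0'].
\end{equation}

\textit{Step 3: The term of lower order.} Define $T$ by
\[
\widehat T=\jap\xi^{-1}\bigl(\jap\xi^{-s/2}+b\bigr)^{-1},\qquad\text{so that}\qquad c\jap\xi^{-1}\leq\widehat T\leq\jap\xi^{s/2-1}.
\]
We have $b_l\geq h(|\cdot|)$ and $2^l\leq\log R_{2^l}$. So \eqref{eq:flat} with $t=\jap\xi^{-s/2}$ shows that $\jap\xi^{-s/2}+b$ is moderate. Thus $\widehat T$ is moderate, and hence a symbol of order $3s/4-1<0$. By the standard kernel estimates \cite[Section~VI.4]{Ste}, $T$ is integrable and smooth away from $0$, decays rapidly at infinity with all derivatives, and satisfies $|\partial^\gamma T|\leq C_\gamma|x|^{1-n-3s/4-|\gamma|}$. We can therefore fix $\eps>0$ such that $S+\eps T$ still satisfies \eqref{eq:S}.\smallskip

\textit{Step 4: The kernel.} Let $w$ be smooth, radially decreasing, equal to $1$ near $0$, positive in $B_1$ and zero outside. With $w_0=w(2\,\cdot)$, put $V=\int_{1/2}^1(w_0*w_0)(\cdot/t)\,dt$. This function is smooth, radially decreasing and supported in $\overline{B_1}$. Since $\widehat w_0$ is analytic and $\widehat w_0(0)>0$, we have $\widehat V(\xi)=\int_{1/2}^1t^n\widehat w_0(t\xi)^2dt>0$ for all $\xi$. For $A>0$, let
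\[
Q=w\,(S+\eps T)+AV .
\]
The function $(1-w)(S+\eps T)$ is smooth, with derivatives of order $k$ bounded by $C_k\jap x^{-n-1-k}$. Its Fourier transform is therefore negligible. So on $\{|\xi|\geq1\}$,
\[
\widehat Q=F+e+A\widehat V,\qquad F=H+\eps\widehat T\geq c\jap\xi^{-1},
\]
where $e$ is negligible and independent of $A$. Outside a ball independent of $A$, this gives $\widehat Q\geq c\jap\xi^{-1}$. We fix $A$ so large that $\widehat Q>0$ on the closure of that ball too.

By \eqref{eq:S}, $\rho=-x\cdot\nabla Q$ is smooth away from $0$, positive in $B_1\setminus\{0\}$ and zero outside $B_1$. Near $0$, it satisfies $\rho\approx|x|^{1-n-s}$ and $|\partial^\gamma\rho|\leq C_\gamma|x|^{-|\gamma|}\rho$. Moreover, $Q_\rho=Q$. Up to a normalizing factor, which we ignore, $\rho$ is a kernel with (H0) and (H2)--(H4).\smallskip

\textit{Step 5: Conclusion.} By \eqref{eq:flat} with $t=\jap\xi^{-s/2}$ and the homogeneity of $G$, the function $F_0=H+\eps\jap\xi^{s/2-1}$ is moderate. Hence $1/(\jap\xi F_0)$ is moderate and bounded by $C\jap\xi^{-s/2}$. As $H=0$ on the support of $b$,
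\[
\frac1{\jap\xi F}=\frac1{\jap\xi F_0}+\frac b\eps .
\]
The difference $1/\widehat Q-1/F$ is negligible, because $\widehat Q-F$ is negligible, while $F$ and $\widehat Q$ have bounded derivatives and are at least $c\jap\xi^{-1}$. Therefore the smooth function $1/(\jap\cdot\widehat Q)-b/\eps$ satisfies Mihlin's condition, and it belongs to $\Mcal_p$ for all $p\in(1,\infty)$. The claim follows from \eqref{eq:b} and Theorem~\ref{th:char}\,$(iv)$.
\end{proof}

\subsection{$\Gamma$-convergence as $\delta\to0$}
The limit functional is $\Fcal_0=\Fcal^{1,\Omega}$. It equals $\int_\Omega f^{\rm qc}(x,\nabla u)\,dx$ on $W_0^{1,p}(\Omega;\R^m)$ and $\infty$ elsewhere.

\begin{theorem}[Localization for arbitrary kernels]\label{th:zero}
Let $\rho$ be any kernel, $1<p<\infty$, and let $f$ satisfy \eqref{eq:growth}. Then
\[
\Gamma(L^p)\text{-}\lim_{\delta\to0}\Fcal_\delta=\Fcal_0 .
\]
The family is equi-coercive as $\delta\to0$ if and only if \eqref{eq:introchar} holds. For monotone kernels, this is equivalent to
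\[
\liminf_{r\to0}\frac1r\int_{B_r}\rho\,dx>0 .
\]
Under \eqref{eq:introchar}, almost minimizers of $\Fcal_\delta$ converge in $L^p$, up to subsequences, to minimizers of $\Fcal_0$. If in addition $f(x,\cdot)$ is quasiconvex for a.e.\ $x\in\Omega$, then every $\Fcal_\delta$ has a minimizer.
\end{theorem}

\begin{proof}
We have $D_{\rho_\delta}\varphi=Q_\delta*\nabla\varphi\to\nabla\varphi$ in every Lebesgue space, and \eqref{eq:far} holds since $\int\rho_\delta=n$. So Proposition~\ref{prop:gamma} applies with $s=1$. The criteria for equi-coercivity are Theorems~\ref{th:char} and~\ref{th:explicit}, and the convergence of almost minimizers is a standard consequence.

For fixed $\delta$, a minimizing sequence is bounded in $H_0^{\rho_\delta,p}(\Omega;\R^m)$ by \eqref{eq:close}, so a subsequence converges weakly. On each $(\Omega_d)^c$, the nonlocal gradient is a convolution with an integrable function, which is compact on $L^p(\Omega)$. Hence a further subsequence of the gradients converges a.e.\ in $\Omega^c$. Lower semicontinuity follows from quasiconvexity in $\Omega$ and Fatou's lemma outside, as in Proposition~\ref{prop:gamma}.
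\end{proof}

For $p=1$ we have only addressed compactness. The corresponding $\Gamma$-limit on $BV$ is not treated here.

\section{$\Gamma$-convergence as $\delta\to\infty$}\label{sec:infty}

Let $\rho$ be regularly varying of order $s\in(0,1]$, and choose the scaling factors so that
\begin{equation}\label{eq:norm}
c_\delta\,\delta^nM(1/\delta)=\frac1n\int_{B_1}\rho_\delta\,dx\to1\qquad\text{as }\delta\to\infty .
\end{equation}
We assume neither monotonicity nor smoothness, and $\widehat Q_\rho$ may have zeros.

\begin{remark}\label{rem:rv}
a) Regular variation is forced by the existence of a limit kernel. Let $\rho$ be any kernel, and suppose that for some $c_\delta>0$ the measures $\rho_\delta\,dx$ converge vaguely to $\mu\neq0$ with $\int\min\{1,|x|^{-1}\}\,d\mu<\infty$. The latter is the usual integrability condition under which \eqref{eq:D} is defined. Put $N(t)=\mu(\overline{B_t})$ and take a continuity point $t_0>0$ with $N(t_0)>0$. Then $M(\lambda r)/M(r)\to N(\lambda t_0)/N(t_0)$ as $r\to0$, for all but countably many $\lambda\geq1$. By the characterization theorem \cite[Theorem~1.4.1]{BGT}, the limit exists for all $\lambda>0$ and equals $\lambda^{1-s}$ for some $s\in\R$. Monotonicity of $M$ gives $s\leq1$, and the integrability condition gives $s>0$.

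b) In the setting of \cite[Theorem~4.10]{CKS}, the scaled kernels converge in $L^1_{\rm loc}$ to $|x|^{1-n-s}$ for some $s\in(0,1)$ \cite[Lemmas~4.2 and~4.5]{CKS}. That setting is therefore included here. Its normalization differs from \eqref{eq:norm} by the factor $\omega_n/(1-s)$, which can be absorbed into $f$.
\end{remark}

\subsection{Convergence of the gradients and uniform compactness}

\begin{lemma}[Convergence to $D^s$]\label{le:conv}
For $\varphi\in C_c^\infty(\Rn)$ and $1\leq p<\infty$, we have $D_{\rho_\delta}\varphi\to D^s\varphi$ in $L^p$ as $\delta\to\infty$. Moreover, \eqref{eq:far} holds for every sequence $\delta_j\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, the mass function of $\rho_\delta$ is $M_{1/\delta}$ times a factor tending to $1$. The map $F(t)=\Acal_t\nabla\varphi$ is continuous into $L^p$, and the divergence theorem gives $\norm{F(t)}_p\leq\min\{\norm{\nabla\varphi}_p,\,n\norm\varphi_p/t\}$. The convergence thus follows from \eqref{eq:average} and Lemma~\ref{le:rv}\,$(ii)$. The bound \eqref{eq:far} follows from \eqref{eq:tail} with $a=1$ and $M_{1/\delta}(1)=1$.
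\end{proof}

\begin{proposition}[Compactness for large horizons]\label{prop:large}
Let $1\leq p<\infty$ and $\sigma\in(0,s)$. There are $\delta_0,C>0$ such that
\[
\norm u_p+\sup_{0<r\leq1}r^{-\sigma}\norm{u-\eta_r*u}_p\leq C\norm{D_{\rho_\delta}u}_p\qquad\text{for all }\delta\geq\delta_0,\ u\in H_0^{\rho_\delta,p}(\Omega).
\]
In particular, the union over $\delta\geq\delta_0$ of the sets $\{u\in H_0^{\rho_\delta,p}(\Omega):\norm{D_{\rho_\delta}u}_p\leq1\}$ is relatively compact in $L^p(\Rn)$.
\end{proposition}

\begin{proof}
The kernel is tame by Lemma~\ref{le:rv}. Let $\delta$ be large and $r\leq\delta r_0$. We apply Proposition~\ref{prop:high} at the scale $r/\delta$, and use $\Lambda_p\leq\Lambda_1$, \eqref{eq:scaling} and \eqref{eq:norm}. This gives
\[
\norm{u-\eta_r*u}_p\leq C\int_0^r\frac{M(1/\delta)}{M(t/\delta)}\,dt\ \norm{D_{\rho_\delta}u}_p\leq C(r^\sigma+r)\norm{D_{\rho_\delta}u}_p ,
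\]
where the second inequality is due to Lemma~\ref{le:rv}\,$(i)$. Fix $R\geq1$ with $|\Omega|\norm{\eta_R}_\infty\leq\frac12$, and take $\delta_0\geq R/r_0$. Then $\norm{\eta_R*u}_{L^p(\Omega)}\leq\frac12\norm u_p$, so the choice $r=R$ bounds $\norm u_p$. This proves the estimate. Since $u\mapsto\eta_r*u$ is compact from $L^p(\Omega)$ to $L^p(\Rn)$ for each $r$, the union is totally bounded.
\end{proof}

\subsection{The $\Gamma$-limit}

\begin{theorem}[Diverging horizon without structural hypotheses]\label{th:infty}
Let $\rho$ be regularly varying of order $s\in(0,1]$, with the scaling \eqref{eq:norm}. Let $1<p<\infty$, and let $f$ satisfy \eqref{eq:growth}. Then $(\Fcal_\delta)_\delta$ is equi-coercive as $\delta\to\infty$, and
\[
\Gamma(L^p)\text{-}\lim_{\delta\to\infty}\Fcal_\delta=\Fcal^{s,\Rn}.
\]
In particular, if $f(x,\cdot)$ is quasiconvex for a.e.\ $x\in\Omega$, the limit equals $\int_{\Rn}f(x,D^su)\,dx$ on $H_0^{s,p}(\Omega;\R^m)$.
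\end{theorem}

\begin{proof}
Equi-coercivity follows from \eqref{eq:growth} and Proposition~\ref{prop:large}. The $\Gamma$-limit is given by Proposition~\ref{prop:gamma}, whose hypotheses are verified in Lemma~\ref{le:conv}.
\end{proof}

\begin{example}
a) Let $s\in(0,1)$, and let $\rho$ be a multiple of $\one_{B_1}|x|^{1-n-s}(1+\sin(1/|x|))$. An integration by parts gives $M(r)=cr^{1-s}(1+O(r))$, so Theorem~\ref{th:infty} applies. This kernel violates each of (H0)--(H4).

b) If $\rho$ is a multiple of $\one_{B_1}|x|^{-n}\log^{-2}(e/|x|)$, then $M(r)=1/\log(e/r)$ for $r\leq1$. This kernel is monotone and regularly varying of order $s=1$. Its functionals are equi-coercive in both regimes, and both $\Gamma$-limits are functionals of the classical gradient.
\end{example}

\end{document}
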